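\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Graph}{\mathcal{G}}
\newcommand{\VM}{\mathcal{B}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\arccot}{arccot}

\title[A short proof of Pleijel's theorem for quantum graphs]{A short proof of Pleijel's nodal domain theorem for quantum graphs}
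\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Hofmann, Kennedy, Mugnolo and Pl\"umer: if $\nu_n$ is the number of nodal domains of the $n$-th eigenfunction of a Schr\"odinger operator on a compact metric graph, then every accumulation point of $\frac{\nu_n}{n}$ is the relative length of a nonempty set of edges. The proof consists of two identities for the logarithmic derivative of one solution, together with a dimension count. It needs no positivity assumption on the $L^1$-potential or on the vertex conditions, and it replaces the error term $o(n)$ by a constant depending only on the number of edges. The corresponding theorem for the $p$-Laplacian is obtained in a similar way.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a real eigenfunction divide the underlying space into connected pieces, called its \emph{nodal domains}. On an interval, the $n$-th eigenfunction of a Sturm--Liouville problem has exactly $\nu_n=n$ of them \cite{Stu36}. For the Dirichlet Laplacian on a planar domain, Courant's inequality $\nu_n\le n$ holds \cite{Cou23}, but $\limsup \frac{\nu_n}{n}<1$ by a theorem of Pleijel \cite{Ple56}.

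On a compact metric graph, generic eigenfunctions behave much as on an interval. Gnutzmann, Smilansky and Weber \cite{GnuSmiWeb04} showed that $\frac{\nu_n}{n}\to1$ along generic eigenfunctions of the Laplacian, and Berkolaiko \cite{Ber08} bounded $n-\nu_n$, again generically, by the number of independent cycles. In general, however, an eigenfunction may vanish on whole edges. Hofmann, Kennedy, Mugnolo and Pl\"umer \cite[Theorem~3.3]{HKMP} treated this situation for Schr\"odinger operators with nonnegative $L^1$-potentials and positivity preserving vertex conditions. They proved that $\frac{\nu_n}{n}$ can only accumulate at the relative lengths of nonempty sets of edges. For later work without genericity assumptions, see \cite{PluTau21,BapHof25}.

The proof in \cite{HKMP}, which is the only one we know in this generality, regards each nodal domain as a quantum graph in its own right. It combines
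\begin{enumerate}[(a)]
\item Kurasov's theorem on the positivity of ground states \cite{Kur19}, which identifies $\lambda_n$ as the first eigenvalue of each nodal domain;
\item an upper bound for the first eigenvalue of a general quantum graph, and the resulting bounds on the size of the nodal domains;
\item Weyl's law, obtained by interlacing from the asymptotics of Sturm--Liouville eigenvalues with integrable coefficients \cite{AtkMin87}.
\end{enumerate}

The purpose of this note is to give a proof that uses none of (a), (b) and (c). On each edge where the eigenfunction vanishes identically, we replace it by an arbitrary nonzero solution of the same differential equation, paying no attention to the vertex conditions. We then count only the intervals between consecutive zeros of the resulting function $u$ inside the edges. The Riccati equation for $u'/u$ shows both that these intervals are shared among the edges in proportion to length, and that there are $n+O(1)$ of them. Those lying in the support of the eigenfunction are nodal domains, and they account for all but boundedly many. Apart from the spectral theorem, the only result we quote for this proof is the unique solvability of linear initial value problems.

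The ingredients are classical. The two identities are those of Pr\"ufer \cite{Pru26} and Jacobi \cite{Jac37}. The dimension count is the one behind Courant's theorem, Dirichlet interlacing and variational proofs of Sturm's theorem; cf.\ \cite{Sim05}. For the free Laplacian and generic eigenfunctions, the nodal domains inside edges were already counted separately from those at vertices in \cite[Section~2]{GnuSmiWeb04}, and the same distinction is made in \cite{HKMP}. Logarithmic derivatives were used for nodal counts on trees in \cite{Sch06,Ber08}. Our contribution is to apply these tools to the filled-in function $u$, so that no eigenvalue problem other than the given one has to be studied.

Section~\ref{sec:setting} fixes the class of operators. The main result, Theorem~\ref{thm:main}, is deduced in Section~\ref{sec:schr} from two lemmata, which are proved in Subsection~\ref{sec:proofs}. Section~\ref{sec:p}, on which nothing else depends, treats the $p$-Laplacian.

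\section{General setting}\label{sec:setting}

Throughout, $\Graph$ is a compact metric graph with finite vertex set $\mV$, finite edge set $\mE$ and no isolated vertices. Each edge $\me$ is parametrised by $[0,\ell_\me]$, and $f_\me$ is the restriction to $\me$ of a function $f$. All functions are real-valued. We write
\[
\ell(\mF):=\sum_{\me\in\mF}\ell_\me\quad(\mF\subset\mE),\qquad |\Graph|:=\ell(\mE),\qquad \ell_{\min}:=\min_{\me\in\mE}\ell_\me .
\]
For $f\in\bigoplus_{\me}H^1(0,\ell_\me)$, let $\gamma f\in\R^{2|\mE|}$ be the vector of boundary values $f_\me(0)$, $f_\me(\ell_\me)$. The kernel of $\gamma$ is denoted by $H^1_0(\Graph)$.

\begin{assumption}\label{ass}
The potential $q\in L^1(\Graph)$ is real, $\VM$ is a real symmetric $2|\mE|\times2|\mE|$-matrix, and $Y$ is a subspace of $\R^{2|\mE|}$. We consider the operator in $L^2(\Graph)$ associated with the quadratic form
\[
a(f):=\int_\Graph\big((f')^2+qf^2\big)\dx+(\VM\gamma f,\gamma f),\qquad
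D(a):=\Big\{f\in\bigoplus_{\me\in\mE}H^1(0,\ell_\me):\gamma f\in Y\Big\}.
\]
\end{assumption}

This contains \cite[Assumption~3.1]{HKMP}, where in addition $\Graph$ is connected, $q\ge0$, the semigroup $(e^{-t\VM})_{t\ge0}$ is positive, and $Y$ is given by weighted continuity and Dirichlet conditions.

As usual, the inequality $\|f\|_\infty^2\le\delta\|f'\|_2^2+C_\delta\|f\|_2^2$, valid for every $\delta>0$, shows that $a$ is closed and bounded below, with domain compactly embedded in $L^2(\Graph)$. We fix any orthonormal basis $(\psi_n)_{n\in\N}$ of real eigenfunctions, with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. By the spectral theorem,
\begin{equation}\label{eq:spectral}
a(f)-\lambda_n\|f\|_2^2=\sum_{j=1}^\infty(\lambda_j-\lambda_n)\langle f,\psi_j\rangle^2\qquad\text{for all }f\in D(a).
\end{equation}

Testing against $H^1_0(\Graph)\subset D(a)$ shows that, on each edge, every eigenfunction for $\lambda_n$ is a solution of
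\begin{equation}\label{eq:ode}
-u''+qu=\lambda_nu .
\end{equation}
By this we mean that $u\in C^1[0,\ell_\me]$, that $u'$ is absolutely continuous, and that \eqref{eq:ode} holds almost everywhere. As $q$ is integrable, there is exactly one solution with prescribed values of $u$ and $u'$ at a given point of $[0,\ell_\me]$; see \cite[Theorem~9.1]{Tes14}, with $q$ extended by zero. In particular, the zeros of a nonzero solution in $[0,\ell_\me]$ are simple, and hence finite in number.

\section{Pleijel's theorem for Schr\"odinger operators}\label{sec:schr}

\begin{definition}
The \emph{nodal count} $\nu_n$ is the number of connected components of the set $\{\psi_n\ne0\}\subset\Graph$. A vertex belongs to this set if some boundary value of $\psi_n$ at that vertex is nonzero. We denote by $\mS_n$ the set of edges on which $\psi_n$ does not vanish identically.
\end{definition}

The set $\mS_n$ is nonempty, and $|\{\psi_n\neq0\}|=\ell(\mS_n)$ because $\psi_n$ has only finitely many zeros on each edge of $\mS_n$. We write $\acc$ for the set of subsequential limits of a sequence.

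\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every $n$ with $\lambda_n>\|q\|_1^2$,
\begin{equation}\label{eq:main}
\Big|\nu_n-\frac{\ell(\mS_n)}{|\Graph|}\,n\Big|\le6|\mE|+1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:acc}
\acc\Big\{\frac{\nu_n}{n}:n\in\N\Big\}
=\acc\Big\{\frac{|\{\psi_n\ne0\}|}{|\Graph|}:n\in\N\Big\}
\subset\Big\{\frac{\ell(\mF)}{|\Graph|}:\emptyset\ne\mF\subset\mE\Big\}.
\end{equation}
These sets are finite, and
\begin{equation}\label{eq:limits}
0<\frac{\ell_{\min}}{|\Graph|}\le\liminf_{n\to\infty}\frac{\nu_n}{n}\le\limsup_{n\to\infty}\frac{\nu_n}{n}\le1 .
\end{equation}
\end{theorem}

The assertions \eqref{eq:acc} and \eqref{eq:limits} are those of \cite[Theorem~3.3 and Proposition~3.4]{HKMP}, where the left-hand side of \eqref{eq:main} is shown to be $o(n)$.

Fix $n$ with $\lambda_n>\|q\|_1^2$ and put $k:=\sqrt{\lambda_n}$. Let $u$ be equal to $\psi_n$ on the edges in $\mS_n$, and to an arbitrary nonzero solution of \eqref{eq:ode} on each of the other edges. The zeros of $u$ cut each open edge $(0,\ell_\me)$ into finitely many open intervals, which we call \emph{cells}. A cell is \emph{inner} if neither of its endpoints is $0$ or $\ell_\me$, so each edge has at most two cells that are not inner. For $\mF\subset\mE$, let $N(\mF)$ be the number of inner cells on the edges in $\mF$.

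\begin{lemma}[Cells and length]\label{lem:length}
For every $\mF\subset\mE$,
\[
-\frac12\le\frac k\pi\,\ell(\mF)-N(\mF)\le2|\mE|+\frac12 .
\]
\end{lemma}

\begin{lemma}[Cells and index]\label{lem:index}
We have $0<n-N(\mE)\le4|\mE|$.
\end{lemma}

Before proving the lemmata, we derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every inner cell on an edge in $\mS_n$ is a component of $\{\psi_n\ne0\}$, and every component contains at least one cell on an edge in $\mS_n$. Hence
\begin{equation}\label{eq:nu}
0\le\nu_n-N(\mS_n)\le2|\mE| .
\end{equation}
With $\sigma:=\ell(\mS_n)/|\Graph|\in(0,1]$, we have
\[
\nu_n-\sigma n=\big[\nu_n-N(\mS_n)\big]-\big[\tfrac k\pi\ell(\mS_n)-N(\mS_n)\big]
+\sigma\big[\tfrac k\pi\ell(\mE)-N(\mE)\big]-\sigma\big[n-N(\mE)\big].
\]
By \eqref{eq:nu} and the two lemmata, this lies between $-6|\mE|-1$ and $4|\mE|+1$, which proves \eqref{eq:main}. Since $\lambda_n\to\infty$, it follows that $\frac{\nu_n}{n}-\frac{\ell(\mS_n)}{|\Graph|}\to0$. The numbers $\frac{\ell(\mS_n)}{|\Graph|}$ belong to the last set in \eqref{eq:acc}, which is a finite subset of $[\ell_{\min}/|\Graph|,1]$. This gives \eqref{eq:acc} and \eqref{eq:limits}.
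\end{proof}

The constant in \eqref{eq:main} has to grow linearly with $|\mE|$.

\begin{example}
Take the Laplacian with natural (continuity and Kirchhoff) conditions on a star with $m\ge2$ edges of length one, each parametrised from the centre; cf.\ \cite[Example~4.4]{HKMP}. Its eigenvalues are $\pi^2(j-1)^2$, which is simple, and $\pi^2(j-\frac12)^2$, which has multiplicity $m-1$, for $j\in\N$. The latter first occurs at the index $n=(j-1)m+2$, and its eigenfunctions are $c_\me\sin(\pi(j-\frac12)x)$ with $\sum_\me c_\me=0$. If we choose $\psi_n$ with all $c_\me\neq0$, then $\mS_n=\mE$ and $\nu_n=jm=n+|\mE|-2$.
\end{example}

\subsection{Proofs of the two lemmata}\label{sec:proofs}

On each cell the function $r:=u'/u$ is locally absolutely continuous, and \eqref{eq:ode} becomes the Riccati equation
\begin{equation}\label{eq:riccati}
r'=q-k^2-r^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
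On a cell $I$, put $\theta:=\arccot(r/k)\in(0,\pi)$. By \eqref{eq:riccati},
\[
\theta'=k-\frac{kq}{k^2+r^2},\qquad\text{so}\qquad|\theta'-k|\le\frac{|q|}{k}.
\]
The increment of $\theta$ over $I$ is at most $\pi$. If $I$ is inner, it equals $\pi$: both endpoints are then simple zeros of $u$, so $r\to+\infty$ at the left one and $r\to-\infty$ at the right one. Integrating over $I$ gives
\[
k|I|\le\pi+\frac1k\int_I|q|\dx\quad\text{for all cells},\qquad
k|I|\ge\pi-\frac1k\int_I|q|\dx\quad\text{for inner cells}.
\]
Sum the first inequality over the at most $N(\mF)+2|\mE|$ cells in $\mF$, and the second over the $N(\mF)$ inner ones. Since $\|q\|_1/k<1<\pi/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $f$ be a function which, on the closure of each cell, is $C^1$ and vanishes at both endpoints; in particular $f\in H^1_0(\Graph)$. By \eqref{eq:riccati}, on each cell
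\[
(f')^2+(q-k^2)f^2=(f'-rf)^2+(rf^2)' .
\]
Since the zeros of $u$ are simple, $rf$ is bounded, and so $rf^2\to0$ at the endpoints of the cell. Integrating and summing over the cells, we obtain
\begin{equation}\label{eq:jacobi}
a(f)-\lambda_n\|f\|_2^2=\int_\Graph(f'-rf)^2\dx .
\end{equation}

Suppose that $n\le N(\mE)$. Then some linear combination $f\ne0$ of the $N(\mE)$ functions $u\chi_I$, with $I$ an inner cell, is orthogonal to $\psi_1,\dots,\psi_{n-1}$. All terms of the series in \eqref{eq:spectral} are then nonnegative. Their sum is zero by \eqref{eq:jacobi}, because $f'=rf$ on every cell.

Suppose instead that $n>N(\mE)+4|\mE|$. As $u$ has at most $N(\mE)+|\mE|$ zeros in the open edges, some linear combination $f\ne0$ of $\psi_1,\dots,\psi_n$ vanishes at all of them and also satisfies the $3|\mE|$ conditions $f_\me(0)=f_\me'(0)=f_\me(\ell_\me)=0$. All terms of the series in \eqref{eq:spectral} are then nonpositive. Their sum is nonnegative by \eqref{eq:jacobi}.

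In either case every term of the series vanishes, so $f$ is an eigenfunction for $\lambda_n$ and solves \eqref{eq:ode} on each edge. In either case we also have $f_\me(0)=f_\me'(0)=0$ for all $\me$; in the first, this is because $f$ vanishes near the vertices. Hence $f=0$, a contradiction.
\end{proof}

\section{Pleijel's theorem for the $p$-Laplacian}\label{sec:p}

Counting cells also gives the nonlinear result \cite[Theorem~5.2]{HKMP}, again with a bounded error. Let $1<p<\infty$ and $p':=\frac{p}{p-1}$, and let $W^{1,p}(\Graph)$ be the space of continuous, edgewise $W^{1,p}$ functions. The variational eigenvalues of the $p$-Laplacian with natural conditions are
\[
\lambda_{n,p}:=\inf_{\mathcal A}\,\sup_{f\in\mathcal A}\|f'\|_p^p .
\]
Here $\mathcal A$ runs over the nonempty closed symmetric subsets of $\{f\in W^{1,p}(\Graph):\|f\|_p=1\}$ of genus at least $n$, that is, those on which every odd continuous map into $\R^{n-1}$ has a zero. As in \cite{HKMP}, we fix an eigenfunction $\psi_{n,p}$ for each $\lambda_{n,p}$, and denote its nodal count by $\nu_{n,p}$. All we use about $u=\psi_{n,p}\neq0$ is that, on each edge, $u$ and $v:=|u'|^{p-2}u'$ are $C^1$ and satisfy
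\begin{equation}\label{eq:p-ode}
u'=|v|^{p'-2}v,\qquad v'=-\lambda_{n,p}|u|^{p-2}u .
\end{equation}
We quote the Borsuk--Ulam theorem, in the form that the unit sphere of an $n$-dimensional normed space has genus $n$, and the sharp Poincar\'e inequality on an interval \cite[Chapter~3]{LanEdm11}:
\begin{equation}\label{eq:poincare}
\min_{0\ne f\in W^{1,p}_0(0,t)}\frac{\|f'\|_p^p}{\|f\|_p^p}=\mu(t):=(p-1)\Big(\frac{\pi_p}{t}\Big)^p,\qquad\pi_p:=\frac{2\pi}{p\sin(\pi/p)} .
\end{equation}

\begin{theorem}\label{thm:p}
Let $n>|\mV|$, and let $\mS\neq\emptyset$ be the set of edges on which $\psi_{n,p}$ does not vanish identically. Then $|\{\psi_{n,p}\ne0\}|=\ell(\mS)$ and
\[
\Big|\nu_{n,p}-\frac{\ell(\mS)}{|\Graph|}\,n\Big|\le4|\mE| .
\]
Hence \eqref{eq:acc} and \eqref{eq:limits} hold for $\nu_{n,p}$ and $\psi_{n,p}$.
\end{theorem}

\begin{proof}
Write $\lambda:=\lambda_{n,p}$ and let $t>0$. If $n\le|\Graph|/t-|\mE|$, then the edges contain $n$ disjoint open intervals of length $t$. The minimisers in \eqref{eq:poincare} for these intervals span an $n$-dimensional space on which $\|f'\|_p^p=\mu(t)\|f\|_p^p$, so $\lambda\le\mu(t)$.

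If $n>|\Graph|/t+|\mV|$, then some set of at most $n-1$ points, including all vertices, cuts $\Graph$ into intervals of length at most $t$. Evaluation at these points is odd and continuous, so every admissible $\mathcal A$ contains a function vanishing at all of them. Thus $\lambda\ge\mu(t)$ by \eqref{eq:poincare}.

As $n>|\mV|$, the second case applies for large $t$. Hence $\lambda>0$, and $\lambda=\mu(h)$ for some $h>0$. Since $\mu$ is strictly decreasing, the first case cannot occur for $t>h$, nor the second for $t<h$. Letting $t\to h$ yields
\begin{equation}\label{eq:p-index}
-|\mE|\le n-\frac{|\Graph|}{h}\le|\mV|\le2|\mE| .
\end{equation}

By \eqref{eq:p-ode}, the quantity $(p-1)|v|^{p'}+\lambda|u|^p$ is constant on each edge. On the edges in $\mS$ it is positive, so the zeros of $u=\psi_{n,p}$ there are simple and finite in number. Thus $|\{u\ne0\}|=\ell(\mS)$, and we may define cells on these edges as before. On a cell, $r:=v/(|u|^{p-2}u)$ satisfies
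\[
r'=-\lambda-(p-1)|r|^{p'},
\]
and on an inner cell it runs from $+\infty$ to $-\infty$. We separate variables and use the beta integral $\int_\R(1+|s|^{p'})^{-1}\,\mathrm ds=(p-1)\pi_p$. This shows that every cell has length at most
\[
\int_\R\frac{\mathrm dr}{\lambda+(p-1)|r|^{p'}}=\pi_p\Big(\frac{p-1}{\lambda}\Big)^{1/p}=h,
\]
with equality for inner cells. Therefore $\ell(\mS)/h$ lies between $N(\mS)$ and $N(\mS)+2|\mE|$. So does $\nu_{n,p}$, by the argument for \eqref{eq:nu}. Hence $|\nu_{n,p}-\ell(\mS)/h|\le2|\mE|$, and combining this with \eqref{eq:p-index} multiplied by $\ell(\mS)/|\Graph|\le1$ gives the stated bound. The last assertion follows on dividing by $n$, as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
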